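# Petals of holomorphic semigroups from the jumps of a monotone function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Bracci, Contreras, Díaz-Madrigal and Gaussier on the petals of a holomorphic semigroup in the unit disc, including the classification into five shapes. In half-plane coordinates, the orbits are the level curves of a harmonic function that increases along horizontal lines. The jumps of its boundary function give both the repelling fixed points and the hyperbolic petals. The proof uses no pre-models, no theory of discrete backward iteration, and no boundary extension theorem for conformal maps.

## 1. Introduction

### The theorem

Let $(\phi_t)_{t\ge0}$ be a continuous semigroup of holomorphic self-maps of the unit disc $\mathbb D$ that is not a group. Let $\tau\in\overline{\mathbb D}$ be its Denjoy–Wolff point, so that $\phi_t\to\tau$ as $t\to+\infty$. If $\tau\in\partial\mathbb D$, the angular derivative satisfies $\phi_1'(\tau)\le1$, and the semigroup is *parabolic* when equality holds.

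A point $\sigma\in\partial\mathbb D$ is a *boundary fixed point* if every $\phi_t$ has angular limit $\sigma$ at $\sigma$. It is *repelling*, with *spectral value* $\lambda<0$, if moreover every $\phi_t'$ has angular limit $e^{-\lambda t}$ there.

A *petal* is a connected component of the interior of $\mathcal W=\bigcap_{t\ge0}\phi_t(\mathbb D)$. It is *hyperbolic* if its closure contains a boundary fixed point other than $\tau$, and *parabolic* otherwise. By a *spoke* we mean a Jordan arc from $\tau$ to a point of $\partial\mathbb D\setminus\{\tau\}$, called its *foot*, that lies in $\mathbb D$ apart from its end points.

**Theorem** ([3, Theorem 1.1 and Proposition 4.15]). *Let $\Delta$ denote any petal of $(\phi_t)$.*

1. *$\Delta$ is simply connected and $\tau\in\partial\Delta$.*
2. *$\phi_t(\Delta)=\Delta$, and $(\phi_t|_\Delta)$ extends to a continuous group of automorphisms of $\Delta$, written $(\phi_t)_{t\in\mathbb R}$.*
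3. *Exactly one of the following holds.*
   - *(I) $\tau\in\mathbb D$, $\Delta=\mathbb D\setminus J$ and $\partial\Delta=J\cup\partial\mathbb D$ for a spoke $J$. There is no other petal.*
   - *(II) $\tau\in\partial\mathbb D$, and $\partial\Delta$ consists of a spoke and an arc of $\partial\mathbb D$ from its foot to $\tau$.*
   - *(III) $\partial\Delta$ consists of two spokes with the same foot that meet only at their end points.*
   - *(IV) $\partial\Delta$ consists of two spokes that meet only at $\tau$, and an arc of $\partial\mathbb D\setminus\{\tau\}$ joining their feet.*
   - *(V) $\partial\Delta$ is a Jordan curve that meets $\partial\mathbb D$ exactly at $\tau$, and $\Delta$ is its interior. This petal is parabolic.*

   *In particular, $\partial\Delta$ is locally connected, and $\Delta$ is a Jordan domain except in case (I).*
4. *$\overline\Delta\setminus\{\tau\}$ contains at most one boundary fixed point, and such a point is repelling.*
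5. *If $\Delta$ is parabolic, then $(\phi_t)$ is parabolic.*
6. *Assigning to each hyperbolic petal the point in (4) gives a bijection onto the set of repelling fixed points.*
7. *For $\zeta\in\Delta$, the backward orbit $t\mapsto\phi_{-t}(\zeta)$ has bounded hyperbolic step: the hyperbolic distance in $\mathbb D$ between $\phi_{-t}(\zeta)$ and $\phi_{-t-1}(\zeta)$ is bounded.*
8. *If $\Delta$ is hyperbolic, with repelling point $\sigma$ of spectral value $\lambda$, then*
$$\lim_{t\to-\infty}\frac1t\log\bigl(1-\bar\sigma\phi_t(\zeta)\bigr)=-\lambda\qquad(\zeta\in\Delta).$$

The statement in [3] formally allows non-elliptic groups, although petals are defined there only for non-groups. Such a group is conjugate to $z\mapsto e^{\delta t}z$ or $z\mapsto z\pm t$ on the upper half-plane. Then $\Delta=\mathbb D$ is a Jordan domain, and the assertions other than (3) can be read off from these formulas.

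### Previous work

Contreras and Díaz-Madrigal [4] matched repelling fixed points with maximal strips in the image of the Koenigs function. Elin, Shoikhet and Zalcman [7] matched them with maximal flow-invariant domains, for elliptic and hyperbolic semigroups. The full theorem is due to Bracci, Contreras, Díaz-Madrigal and Gaussier [3], and the theory is presented in [2, Chapter 13]. Later work such as [9, 10] relies on these accounts, and I know of no shorter proof of the full statement.

The proof in [3] uses:

- the theory of holomorphic models;
- Poggi-Corradini's theorems on backward orbits and pre-models [12, 13], adapted from discrete iteration;
- a landing theorem for conformal maps, the Lehto–Virtanen theorem and Carathéodory's extension theorem;
- the description of repelling points by the generator, due to Contreras, Díaz-Madrigal and Pommerenke [5].

### What is new

The contribution is a proof of the whole theorem that assumes none of the results in this list. Its main object is the *source function*, which sends a level curve of the imaginary part of the Koenigs function to the boundary point where that curve starts. We show that it is a generalized inverse of a monotone boundary function (Lemma 2), and that orbits passing near a boundary fixed point also start near it (Lemma 3).

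These two facts yield (4) and (6) before anything is known about the topology of $\partial\Delta$. The five shapes then follow because a petal is bounded by at most two level curves. The pre-model, which was an input in [3], becomes a corollary.

Several ingredients are known, and we reprove them in the form needed. The lift of an elliptic semigroup, the Nevanlinna representation of the derivative of the Koenigs function, and the first limit in Lemma 3 appear in Gumenyuk [8]. Lemma 1 is the half-plane form of a classical property of starlike functions; see [14, §3.6], and [7], where an atom is shown to produce a wedge. Lemma 4 is equivalent to the criterion in [5]. The Schwarz–Pick estimate (2.3) and the idea of filling a loop by complete orbits are taken from [3].

### Tools

Besides basic complex analysis and basic facts on ordinary differential equations, we use four classical results.

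- **Berkson–Porta [1].** The semigroup is the forward flow of a vector field $G(\zeta)=(\tau-\zeta)(1-\bar\tau\zeta)p(\zeta)$, where $p$ is holomorphic and $\operatorname{Re}p\ge0$.
- **Nevanlinna [6, Chapter II].** A holomorphic self-map of $\mathbb H=\{\operatorname{Im}z>0\}$ has the form
$$\alpha+\beta z+\int_{\mathbb R}\Bigl(\frac1{\xi-z}-\frac{\xi}{1+\xi^2}\Bigr)d\mu(\xi),$$
where $\alpha\in\mathbb R$, $\beta\ge0$, and $\mu$ is a positive measure with $\int(1+\xi^2)^{-1}d\mu<\infty$.
- **Julia [2, Chapter 1].** If $\tau\in\partial\mathbb D$ and we conjugate $\phi_1$ to a self-map $\Phi_1$ of $\mathbb H$ by sending $\tau$ to $\infty$, then $\operatorname{Im}\Phi_1(z)\ge\operatorname{Im}z/\phi_1'(\tau)$.
- **The Jordan curve theorem and its crosscut form [11, Chapter V].** A crosscut with distinct end points divides a Jordan domain into two Jordan domains. Each is bounded by the crosscut and one of the two boundary arcs between its end points.

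## 2. Orbits as level curves

The theorem is invariant under conjugation by automorphisms of $\mathbb D$, so assume that $\tau=1$ or $\tau=0$. For $z\in\mathbb H$ put
$$\Pi(z)=\frac{z-i}{z+i}\quad\text{if }\tau=1,\qquad\qquad \Pi(z)=e^{iz}\quad\text{if }\tau=0.$$
The field $G$ pulls back to $F=(G\circ\Pi)/\Pi'$, which equals $2i\,p\circ\Pi$ or $i\,p\circ\Pi$, respectively. We have $\operatorname{Im}F>0$, since otherwise $F$ would be a real constant and $(\phi_t)$ a group.

Integral curves lift through the covering $\Pi$ of $\mathbb D\setminus\{\tau\}$. Hence $F$ generates a semigroup $(\Phi_t)$ in $\mathbb H$ with $\Pi\circ\Phi_t=\phi_t\circ\Pi$. The height $\operatorname{Im}\Phi_t(z)$ increases with $t$, and $\Phi_t(z)\to\infty$ as $t\to+\infty$. Until Section 5, fixed points and petals are those of $(\Phi_t)$. Closures and boundaries are taken in the Riemann sphere.

Let $H=u+iv$ be a primitive of $-1/F$; up to normalization, this is the Koenigs function. Then $\operatorname{Im}H'>0$ and
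$$H\circ\Phi_t=H-t,\qquad \partial_xv=-\partial_yu>0. \tag{2.1}$$
Averaging $H'$ over a segment (the Noshiro–Warschawski argument) gives
$$\operatorname{Im}\frac{H(z)-H(w)}{z-w}>0\qquad(z\ne w), \tag{2.2}$$
so $H$ is injective.

By (2.1), $H(\mathbb H)$ meets each horizontal line in the empty set, a left half-line, or the whole line. Therefore the *orbits*, meaning the maximal integral curves of $F$, are exactly the nonempty level sets
$$O_c=\{z\in\mathbb H:v(z)=c\}.$$
An orbit is *complete*, that is, defined for all real times, exactly when $u$ is unbounded above on it.

Let $E$ be the set of levels of the complete orbits. Then $\bigcap_{t\ge0}\Phi_t(\mathbb H)=v^{-1}(E)$. So the petals are the sets
$$D=\{a<v<b\}=H^{-1}\bigl(\mathbb R+i(a,b)\bigr),$$
where $(a,b)$ is a component, possibly unbounded, of $\operatorname{int}E$.

In particular, $D$ is simply connected, $\infty\in\partial D$, and the maps $\Phi_t=H^{-1}(H-t)$, $t\in\mathbb R$, form a continuous group of automorphisms of $D$. Writing $\rho$ for hyperbolic distance, the Schwarz–Pick lemma gives
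$$\rho_{\mathbb H}(\Phi_t(z),\Phi_t(w))\le\rho_D(\Phi_t(z),\Phi_t(w))=\rho_D(z,w)\qquad(z,w\in D,\ t\in\mathbb R). \tag{2.3}$$
Consequently, with $C$ depending only on an upper bound for $\rho_D(z,w)$,
$$|\Phi_t(z)-\Phi_t(w)|\le C\operatorname{Im}\Phi_t(z). \tag{2.4}$$

## 3. Jumps, sources and fixed points

Let $\mu$ be the Nevanlinna measure of $H'$, and write $m(x)=\mu(\{x\})$. Arguments of points of $\mathbb H$ are taken in $(0,\pi)$.

**Lemma 1.** *There are functions $V_\pm:\mathbb R\to\mathbb R$ with*
$$V_+(x)-V_-(x)=\pi m(x),\qquad V_-(x')-V_+(x)=\pi\mu\bigl((x,x')\bigr)\quad(x<x'), \tag{3.1}$$
*such that the following hold for every $x\in\mathbb R$.*

*(a) As $z\to x$ in $\mathbb H$, without restriction,*
$$v(z)=V_+(x)-m(x)\arg(z-x)+o(1).$$
*Thus the cluster set of $v$ at $x$ is $[V_-(x),V_+(x)]$.*

*(b) $(z-x)H'(z)\to-m(x)$ as $z\to x$ nontangentially.*

*(c) If $\mu((x,x'))=0$, then $H$ extends holomorphically across $(x,x')$, and $v=V_+(x)=V_-(x')$ on that interval.*

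*Proof.* Fix $R>|x|$. Integrating the Nevanlinna formula gives
$$H(z)=Q(z)-\int_{(-R,R)}\log(z-\xi)\,d\mu(\xi),$$
where $Q$ extends holomorphically across $(-R,R)$ and $Q'$ is real there. So $\operatorname{Im}Q$ equals a constant $q$ on $(-R,R)$.

As $z\to x$, $\arg(z-\xi)$ tends to $0$ for $\xi<x$ and to $\pi$ for $\xi>x$. By dominated convergence,
$$v(z)+m(x)\arg(z-x)\longrightarrow q-\pi\mu\bigl((x,R)\bigr).$$
The left side does not involve $R$. Call its limit $V_+(x)$ and put $V_-=V_+-\pi m$. This proves (a) and (3.1).

Part (b) is dominated convergence for $(z-x)/(\xi-z)$, whose modulus is at most $|z-x|/\operatorname{Im}z$. In (c), the Nevanlinna formula extends $H'$, hence $H$, across the interval, and (a) gives the value of $v$. ∎

**Lemma 2.** *Every orbit $O_c$ converges in backward time to a point $s(c)\in\mathbb R\cup\{\infty\}$, its* source*. Thus $\overline{O_c}=O_c\cup\{s(c),\infty\}$ is a crosscut of $\mathbb H$ or a Jordan curve. Moreover:*

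*(a) If $s(c)=x\in\mathbb R$, then $V_-(x)\le c\le V_+(x)$. In particular, $s$ is nondecreasing on the set where it is real.*

*(b) If $x_1\le x_2$ and $V_-(x_1)<c<V_+(x_2)$, then $O_c\ne\emptyset$ and $s(c)\in[x_1,x_2]$.*

*(c) If $s(c)=\infty$, then $O_c$ is complete.*

*Proof.* Let $z_t$ run backward along $O_c$. Then $H(z_t)$ tends to $\infty$ or to a boundary point of $H(\mathbb H)$. So the cluster set of $z_t$ is a connected subset of $\mathbb R\cup\{\infty\}$.

If this set is not a point, it contains an interval $[x,x']$ with $x<x'$. Lemma 1(a) gives $V_-(x')\le c\le V_+(x)$, so $\mu((x,x'))=0$. Hence $H$ extends across $(x,x')$, with $v=c$ there. Choose $\xi\in(x,x')$ with $H'(\xi)\ne0$. Then $\partial_yv(\xi)\ne0$, so $v\ne c$ at all points of $\mathbb H$ near $\xi$. This contradiction shows that the source exists.

(a) This follows from Lemma 1(a) and (3.1).

(b) For every $\varepsilon>0$, the function $v$ takes values on both sides of $c$ in the connected set $\{z\in\mathbb H:\operatorname{dist}(z,[x_1,x_2])<\varepsilon\}$. It therefore takes the value $c$ there. So $\overline{O_c}$ meets $[x_1,x_2]$.

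(c) Suppose that $O_c$ is not complete. Then $u(z_t)$ and $\operatorname{Im}z_t$ stay bounded in backward time. For fixed $w\notin O_c$, inequality (2.2) reads
$$\bigl(c-v(w)\bigr)\operatorname{Re}(z_t-w)>\bigl(u(z_t)-u(w)\bigr)\operatorname{Im}(z_t-w),$$
and the right side is bounded. Taking one $w$ with $v(w)<c$ and one with $v(w)>c$ shows that $\operatorname{Re}z_t$ is bounded. Hence $s(c)\neq\infty$. ∎

**Lemma 3.** *Let $x\in\mathbb R$ be a boundary fixed point. As $z\to x$ in $\mathbb H$, without restriction,*
$$u(z)\to+\infty\qquad\text{and}\qquad s(v(z))\to x.$$

*Proof.* Since $\partial_yu<0$, the limit $L=\lim_{y\downarrow0}u(x+iy)$ exists in $(-\infty,+\infty]$. Also $u(z)>u(\operatorname{Re}z+iy)$ whenever $\operatorname{Im}z<y$, so $\liminf_{z\to x}u(z)\ge L$. But the points $\Phi_1(x+iy)$ tend to $x$, and $u$ tends to $L-1$ along them. Hence $L=+\infty$, which proves the first limit.

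Fix $x_1<x$. We claim that $v(z)>V_+(x_1)$ for all $z\in\mathbb H$ near $x$. If $\mu((x_1,x))>0$, then $V_-(x)>V_+(x_1)$ and Lemma 1(a) proves the claim.

Otherwise $H$ extends across $(x_1,x)$, with $v=V_+(x_1)$ there. By the first limit, $u(\xi)\to+\infty$ as $\xi\uparrow x$. So at some $\xi\in(x_1,x)$ we have
$$\partial_yv(\xi)=\partial_xu(\xi)>0.$$
Thus $v(\xi+iy)>V_+(x_1)$ for $0<y<\varepsilon$, with some $\varepsilon>0$. Since $\partial_xv>0$, the same inequality holds throughout $\{\operatorname{Re}z>\xi,\ 0<\operatorname{Im}z<\varepsilon\}$. This proves the claim.

Symmetrically, for $x_2>x$ we have $v(z)<V_-(x_2)$ near $x$. Lemma 2(b) now gives $s(v(z))\in[x_1,x_2]$ for all $z$ near $x$. ∎

**Lemma 4.** *A point $x\in\mathbb R$ is a repelling fixed point if and only if $m(x)>0$. Its spectral value is then $-1/m(x)$.*

*Proof.* Write $m=m(x)$. If $x$ is repelling, then $\Phi_1(x+iy)=x+iAy+o(y)$ for some $A>1$. Integrate $H'$ along the segment from $x+iy$ to $\Phi_1(x+iy)$. By Lemma 1(b),
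$$-1=H(\Phi_1(x+iy))-H(x+iy)\longrightarrow-m\log A\qquad(y\downarrow0).$$
Hence $m>0$.

Conversely, let $m>0$. By Lemma 1(b), the vector fields $w\mapsto F(x+rw)/r$ converge to $w\mapsto w/m$ locally uniformly in $\mathbb H$ as $r\downarrow0$. By continuous dependence of solutions on the vector field, their flows converge too:
$$\frac{\Phi_t(x+rw)-x}{r}\longrightarrow e^{t/m}w\qquad\text{locally uniformly in }w\in\mathbb H.$$
So $\Phi_t(x+rw)\to x$ and $\Phi_t'(x+rw)\to e^{t/m}$, locally uniformly in $w$. These are the required angular limits. ∎

## 4. Petals in the half-plane

Let $D=\{a<v<b\}$ be a petal. If one orbit in $D$ has a real source, then by (2.4) every orbit in $D$ has that source. So in all cases the orbits in $D$ have a common source $s(D)\in\partial D$.

**Proposition 5.**

*(a) Any real fixed point in $\overline D$ equals $s(D)$.*

*(b) The map $D\mapsto s(D)$ is a bijection from the petals with real source onto the repelling fixed points. If $s(D)=x\in\mathbb R$, then $(a,b)=(V_-(x),V_+(x))$.*

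*(c) If $s(D)=x\in\mathbb R$ and $z\in D$, then $t^{-1}\log|\Phi_t(z)-x|\to1/m(x)$ as $t\to-\infty$.*

*(d) If $\operatorname{Im}\Phi_1(z)\ge A\operatorname{Im}z$ on $\mathbb H$ for some $A>1$, then $s(D)$ is real.*

*Proof.* (a) The function $s\circ v$ is constant on $D$. Apply Lemma 3.

(b) If $s(D)=x$ is real, Lemma 2(a) gives $(a,b)\subset(V_-(x),V_+(x))$. So $m(x)>0$, and $x$ is repelling by Lemma 4.

Conversely, let $x$ be repelling. By Lemma 4, the interval $(V_-(x),V_+(x))$ is nonempty. For each $c$ in it, Lemma 2(b) gives $s(c)=x$, and then $u$ is unbounded above on $O_c$ by Lemma 3. So the interval lies in a component of $\operatorname{int}E$, whose petal has source $x$. The inclusion in the previous paragraph shows that this component equals the interval, and that no other petal has source $x$.

(c) Put $z_t=\Phi_t(z)$. Since $v(z_t)=v(z)$, Lemma 1(a) and part (b) give
$$\arg(z_t-x)\longrightarrow\frac{b-v(z)}{m(x)}\in(0,\pi).$$
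So $z_t\to x$ nontangentially, and by Lemma 1(b),
$$\frac{d}{dt}\log(z_t-x)=\frac{-1}{(z_t-x)H'(z_t)}\longrightarrow\frac1{m(x)}.$$
Integrate and divide by $t$.

(d) The points $z_n=\Phi_{-n}(z)$, for $z\in D$, satisfy $\operatorname{Im}z_n\le A^{-n}\operatorname{Im}z$. By (2.4), $|z_{n+1}-z_n|\le C\operatorname{Im}z_n$. Hence $(z_n)$ has a finite limit. ∎

We turn to the shape of $D$. Set $O_{\pm\infty}=\emptyset$. Since $v$ is continuous and open,
$$\partial D\cap\mathbb H=O_a\cup O_b,$$
and $D$ is a component of $\mathbb H\setminus(O_a\cup O_b)$. At least one of $O_a,O_b$ is nonempty, since otherwise $D=\mathbb H$ and $(\phi_t)$ would be a group.

**Proposition 6.** *$D$ is a Jordan domain, and one of the following holds.*

*(a) $\partial D=O_c\cup\{\infty\}$, where $c\in\{a,b\}$ and $s(c)=\infty$.*

*(b) $\partial D$ consists of a crosscut $\overline{O_c}$, where $c\in\{a,b\}$, and a real half-line ending at $s(c)$.*

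*(c) $\partial D=\overline{O_a}\cup\overline{O_b}\cup[s(a),s(b)]$, where $s(a)\le s(b)$ are real.*

*Proof.* Suppose first that a boundary orbit $O_c$ has source $\infty$. One side of the Jordan curve $O_c\cup\{\infty\}$ contains $\{\operatorname{Im}z\le0\}$. Call the other side $U$; then $U\subset\mathbb H$ and $\overline U\cap\mathbb R=\emptyset$.

An orbit that meets $U$ cannot cross $O_c$, so it has source $\infty$. By Lemma 2(c), $v(U)\cup\{c\}\subset E$. Now $v(U)$ is an open interval with end point $c$, and $c\notin\operatorname{int}E$. Therefore $v(U)$ lies on the same side of $c$ as the component $(a,b)$, and so it is contained in $(a,b)$. Thus $U\subset D$. Since $D$ is connected and misses $\partial U$, we get $D=U$. This is (a).

Otherwise the closure of each boundary orbit is a crosscut from a real point to $\infty$. If there is only one, the crosscut theorem gives (b). If there are two, they are disjoint in $\mathbb H$, and two applications of the crosscut theorem divide $\mathbb H$ into three Jordan domains. Only the middle one has both orbits on its boundary, which gives (c). ∎

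## 5. Proof of the theorem

Two remarks apply to both choices of $\Pi$. First, $\Pi$ does not increase hyperbolic distances, so (2.3) with $w=\Phi_{-1}(z)$ bounds the step of the projected backward orbits. Second, if $x\in\mathbb R$ and $\sigma=\Pi(x)$, then $1-\bar\sigma\Pi$ has a simple zero at $x$ and positive real part on $\mathbb H$. Hence
$$\log\bigl(1-\bar\sigma\Pi(z)\bigr)=\log|z-x|+O(1)\qquad(z\to x). \tag{5.1}$$

### The case $\tau=1$

Here $\Pi$ is a Möbius conjugacy with $\Pi(\infty)=\tau$. Assertions (1), (2) and (7) were proved in Section 2. Proposition 5(a,b) gives (4) and (6), and shows that a petal is hyperbolic exactly when its source is real. Julia's lemma and Proposition 5(d) then give (5). Assertion (8) follows from Proposition 5(c), Lemma 4 and (5.1).

For (3), cases (a) and (b) of Proposition 6 are types (V) and (II). Case (c) is type (III) if $s(a)=s(b)$, and type (IV) otherwise. The five types are clearly mutually exclusive.

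### The case $\tau=0$

Here we must check that the results descend through $\Pi(z)=e^{iz}$. Since $H'$ is $2\pi$-periodic and $\partial_xv>0$, there is $\kappa>0$ with
$$v(z+2\pi)=v(z)+\kappa,\qquad V_\pm(x+2\pi)=V_\pm(x)+\kappa. \tag{5.2}$$
In particular, $v(\mathbb H)=\mathbb R$. Also $V_+(x)-V_-(x)\le\kappa$, because $V_+(x)\le V_-(x+2\pi)$.

*Sources.* By Lemma 1(a), $v$ is bounded on bounded subsets of $\mathbb H$. With (5.2), this shows that if $z\to\infty$ while $v(z)$ stays bounded, then $\operatorname{Im}z\to+\infty$. Height decreases in backward time, so every source is real. By Proposition 5(b), $v$ is then bounded on each petal $D$. Hence $\Pi$ is continuous on the compact set $\overline D$ if we put $\Pi(\infty)=0$.

*Fixed points.* If $x\in\mathbb R$ is fixed for $(\Phi_t)$, then $e^{ix}$ is fixed for $(\phi_t)$. Conversely, let $e^{ix}$ be fixed. Then each $\Phi_t$ has an angular limit $x+2\pi k$ at $x$, for some integer $k$. As $y\downarrow0$, the value $v(\Phi_t(x+iy))=v(x+iy)$ tends to the midpoint of $[V_-(x),V_+(x)]$. By Lemma 1(a) at $x+2\pi k$, this midpoint belongs to the translate of that interval by $k\kappa$. The interval has length at most $\kappa$, so $k=0$.

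Thus boundary fixed points correspond under $\Pi$. By the chain rule, so do repelling points and their spectral values.

*Petals.* The set $\mathcal W$ is the union of the complete integral curves of $G$, so $\Pi^{-1}(\mathcal W)=v^{-1}(E)$. Moreover $0\notin\operatorname{int}\mathcal W$. Otherwise every integral curve would meet $\mathcal W$, so that $\mathcal W=\mathbb D$ and $(\phi_t)$ would be a group.

The translates $D+2\pi k$ of a petal are petals with different sources, so they are disjoint. It follows that $\Pi$ maps each petal $D$ conformally onto a petal $\Delta$ of $(\phi_t)$. Every $\Delta$ arises in this way, with $D$ unique up to these translations, and $\Pi(\overline D)=\overline\Delta$.

Assertions (1), (2), (4), (6), (7) and (8) now follow as for $\tau=1$. All sources are real, so all petals are hyperbolic and (5) holds.

*Shapes.* Since $v(\mathbb H)=\mathbb R$ and $a,b$ are finite, both $O_a$ and $O_b$ are nonempty. So $D$ is as in Proposition 6(c), and $b-a\le\kappa$. By (5.2), $\Pi$ is injective on each orbit, so $\Pi(\overline{O_a})$ and $\Pi(\overline{O_b})$ are spokes.

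If $b-a=\kappa$, then (5.2) gives $\Delta=\mathbb D\setminus\Pi(\overline{O_a})$. This is type (I).

If $b-a<\kappa$, then $\Pi$ is injective on $\overline D\cap\mathbb H=\{a\le v\le b\}$. Since $s$ is nondecreasing,
$$s(b)\le s(a+\kappa)=s(a)+2\pi.$$
If equality held, $s(b)$ would be the source of two different orbits, hence a repelling point by Lemmas 2(a) and 4. Its translate $s(a)$ would be a second real fixed point in $\overline D$, contrary to Proposition 5(a).

So $s(b)-s(a)<2\pi$, and $\Pi:\overline D\to\overline\Delta$ is a homeomorphism. Thus $\Delta$ has type (III) if $s(a)=s(b)$, and type (IV) otherwise. The theorem is proved. ∎

## 6. The pre-model as a corollary

Let $x$ be a repelling point of $(\Phi_t)$ and put $m=m(x)$. By Proposition 5(b), $H$ maps the petal of $x$ onto a strip of width $\pi m=-\pi/\lambda$, which recovers the formula of [4]. The function
$$g(w)=H^{-1}\bigl(iV_+(x)-m\log w\bigr)$$
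maps $\mathbb H$ conformally onto that petal and satisfies $g(e^{t/m}w)=\Phi_t(g(w))$. By this identity and (2.4), $g(w)\to x$ as $w\to0$ nontangentially. Since $v(g(w))=V_+(x)-m\arg w$, Lemma 1(a) then gives
$$\arg\bigl(g(w)-x\bigr)-\arg w\longrightarrow0.$$
So $\Pi\circ g$ is a univalent intertwining map that is semi-conformal at the repelling point. This is Poggi-Corradini's pre-model for semigroups.
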